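# A short proof of Talata's $\bar d$-bound for process estimation by penalized maximum likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary process with finite alphabet is estimated from a sample by a Markov chain whose order is selected by penalized maximum likelihood (PML). Talata (2013) bounded the $\bar d$-error of this estimator for non-null processes with summable continuity rate and uniformly convergent restricted continuity rate. A short proof of his theorem is given, which quotes only the Hoeffding–Azuma inequality, Pinsker's inequality and the existence of maximal couplings. The proof never determines which order is selected. It also yields a stronger statement: the assumption on the restricted continuity rate, the lower bound on the penalty, one of the two error terms and two of the three probability terms are removed.

## 1. Introduction

The subject of this paper is how accurately a stationary process can be recovered from one realization of length $n$, when the error is measured in Ornstein's $\bar d$-distance.

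Ornstein and Weiss [14] studied this question for empirical block distributions. Csiszár and Talata [9] obtained a rate of convergence for the empirical Markov chain of a prescribed order. Talata [15] treated the case where the order is selected from the sample by PML among the orders $0,\dots,r$, with $r=\lfloor\eta\log n\rfloor$. His main result, Theorem 5.4 of [15], is restated below as Theorem 4.1.

The proof in [15] locates the selected order. Underestimation is controlled through a concentration inequality for block counts, the simultaneous convergence of empirical entropies, and an extra hypothesis that converts entropy differences into continuity rates. Overestimation is controlled through the redundancy of the Krichevsky–Trofimov code. The bound of [9] for a prescribed order is then applied.

In the present paper, none of these steps is used. The selected order scores at least as well as the largest order $r$. By Pinsker's inequality, this alone forces the two fitted transition matrices to be close, provided that every string of length $r$ occurs often. A single martingale estimate shows both that these strings occur often and that the matrix of order $r$ is close to the true conditional probabilities. A telescoping sum along a coupling then bounds the $\bar d$-distance.

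The individual tools have precedents. Coupling two processes symbol by symbol while tracking their current run of agreements is the method of Bressaud, Fernández and Galves [3]; related $\bar d$-bounds are in [6, 10, 12]. The infinite product $\Gamma$ below is essentially the constant of Chazottes, Gallo and Takahashi [5]. Proposition 6.3 is a bound of this known type, and a brief direct proof is included. Martingale comparison of empirical transition probabilities with averages of the true ones is used in context tree estimation [2, 13], and related estimates for non-null processes appear in [1]. Likelihood ratios are analyzed as sums of empirical divergences in [11], and [15] applies Pinsker's inequality to the true conditional distributions. The contribution here is that one comparison with the largest order replaces the whole analysis of the order estimator.

Sections 2 and 3 fix the notation and define the estimators. Section 4 states the results. Section 5 contains the martingale estimate, and Section 6 completes the proofs, with explicit constants. The three quoted facts are stated in the Appendix.

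## 2. Processes and continuity rates

Let $X=\{X_i,\ -\infty<i<\infty\}$ be a stationary process with finite alphabet $A$, $|A|\ge2$. The string $x_i,\dots,x_j$ is written $x_i^j$, and $A^*$ is the set of finite strings, including the empty one. For a finite or infinite past $x$, the conditional probability that the next symbol is $a$ is denoted by $P(a|x)$. Throughout, $\log$ has base 2 and $\exp$ has base $e$. For distributions on $A$, put
$$\|Q_1-Q_2\|=\frac12\sum_{a\in A}|Q_1(a)-Q_2(a)|.$$

The process is *non-null* if
$$p=\min_{a\in A}\ \inf_{x_{-\infty}^{-1}}P(a|x_{-\infty}^{-1})>0.$$
It has *summable continuity rate* if $\sum_k\bar\gamma(k)<\infty$, where
$$\bar\gamma(k)=\sup_{x_{-\infty}^{-1}}\ \sum_{a\in A}\bigl|P(a|x_{-k}^{-1})-P(a|x_{-\infty}^{-1})\bigr|.$$
**Both properties are assumed throughout the paper.** Note that $p\le1/|A|\le1/2$.

It is convenient to work with the non-increasing sequence
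$$v_k=\sup\bigl\{\|P(\cdot|xw)-P(\cdot|yw)\|:\ w\in A^k,\ x,y\in A^*\bigr\},\qquad k\ge0.$$
A conditional distribution given a finite past is an average of those given its infinite extensions. Hence $P(a|x)\ge p$ for all $x\in A^*$, and $\|P(\cdot|xw)-P(\cdot|w)\|\le\bar\gamma(k)/2$ for $w\in A^k$. Consequently,
$$v_k\le\min\{\bar\gamma(k),\,1-|A|p\},\qquad\text{and so}\qquad \Gamma:=\prod_{k=0}^\infty(1-v_k)\in(0,1].\tag{2.1}$$

The *$\bar d$-distance* of two random strings is
$$\bar d(X_1^n,Y_1^n)=\min\ \frac1n\sum_{i=1}^n\Pr(\tilde X_i\ne\tilde Y_i),$$
with the minimum over all couplings $(\tilde X_1^n,\tilde Y_1^n)$ of their distributions.

## 3. Order and process estimators

For $w\in A^k$, let $N_n(w)=|\{0\le i\le n-k:\ X_{i+1}^{i+k}=w\}|$. If $N_{n-1}(w)>0$, then
$$\hat P(a|w)=\frac{N_n(wa)}{N_{n-1}(w)},\qquad a\in A,$$
is a probability distribution. Otherwise $\hat P(\cdot|w)$ may be any distribution. The maximum likelihood of order $k<n$ is
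$$\mathrm{ML}_k=\prod_{i=k+1}^n\hat P(X_i|X_{i-k}^{i-1}).$$

**Definition 3.1.** Given a penalty $\operatorname{pen}(n)\ge0$ and an integer $0\le r<n$, the *PML order estimator bounded by $r$*, denoted by $\hat k(r)$, is the smallest minimizer over $0\le k\le r$ of
$$-\log\mathrm{ML}_k+(|A|-1)|A|^k\operatorname{pen}(n).$$

**Definition 3.2.** The *empirical Markov estimator* $\hat X[k]$ is any stationary Markov chain of order $k$ with transition probabilities $\hat P(a|w)$, $w\in A^k$. The estimation error is the following function of the sample:
$$\Delta_n(r)=\bar d\bigl(X_1^n,\hat X[\hat k(r)]_1^n\bigr).$$

## 4. Estimation of processes in $\bar d$-distance

For $\eta>0$ and $\theta_1,\theta_2\ge1$, write
$$r_n=\lfloor\eta\log n\rfloor,\qquad \lambda=\eta\log\frac{|A|^4}{p},\qquad 
b_n=\max\Bigl\{\bar\gamma\Bigl(\Bigl\lfloor\frac{\eta}{\theta_2}\log n\Bigr\rfloor\Bigr),\ n^{-(1-4\lambda)/(4\theta_1)}\Bigr\}.$$

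Two more notions are needed only to quote the result of [15]. For $c>0$, let $K_n$ be the smaller of $r_n$ and the least $k$ with $\bar\gamma(k)<c\operatorname{pen}(n)/n$. The *restricted continuity rate is uniformly convergent*, with parameters $\theta_1\ge1$, $\theta_2>1$ and $k_\theta$, if for all $k\ge k_\theta$ and $m=\lceil\theta_2k\rceil$,
$$\bar\gamma(k)^{\theta_1}\le\max_{x_{-m}^{-1}}\sum_{a\in A}\bigl|P(a|x_{-k}^{-1})-P(a|x_{-m}^{-1})\bigr|.$$

**Theorem 4.1** (Talata [15, Theorem 5.4]). *Let $X$ be a non-null stationary ergodic process with summable continuity rate, whose restricted continuity rate is uniformly convergent with parameters $\theta_1,\theta_2,k_\theta$. Fix $\eta,c>0$ and a penalty with $\frac12\log n\le\operatorname{pen}(n)\le\mathcal O(\sqrt n)$. There are constants $\beta_2,c_4,c_5,n_0>0$ and a sequence $s_n\to\infty$ such that, for all $\mu_n>0$ and $n\ge n_0$,*
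$$\begin{aligned}
\Pr\Bigl(\Delta_n(r_n)>\frac{\beta_2}{p^2}\,b_n+\frac1{n^{1/2-\mu_n}}\Bigr)
&\le\exp\bigl(-c_4\,4^{\mu_n\log n-|\log p|(K_n+\log\log n/\log|A|)}\bigr)\\
&\quad+\exp\Bigl(-\frac{c_5\eta^3}{\log n}\,n^{2\eta\log|A|}\Bigr)+2^{-s_n\operatorname{pen}(n)}.
\end{aligned}\tag{4.1}$$

The constants $\beta_2,c_4,c_5$ depend only on the distribution of $X$. The threshold $n_0$ also involves the fixed $\eta$ and penalty function, as does the explicit sample-size condition in [15, Theorem 8.1].

The following stronger statement will be proved.

**Theorem 4.2.** *Let $X$ be a non-null stationary process with summable continuity rate, and put $\beta_2=(|A|+2)p^2/\Gamma$. For any $\eta>0$, $\theta_1,\theta_2\ge1$ and $0\le\operatorname{pen}(n)\le\mathcal O(\sqrt n)$,*
$$\Pr\Bigl(\Delta_n(r_n)>\frac{\beta_2}{p^2}\,b_n\Bigr)\le\exp\bigl(-n^{8\eta\log|A|}\bigr)\tag{4.2}$$
*for $n\ge n_0$, where $n_0$ depends only on $|A|$, $p$, $\eta$ and the penalty function.*

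The proof, with a version for every sample size, is in Section 6.

*Proof of Theorem 4.1.* The event in (4.1) is contained in the event in (4.2). Once $\log n\ge\eta^3$, the right side of (4.2) is at most the second term on the right of (4.1), with $c_5=1$. The other two terms are positive for any $c_4$ and $s_n$. ∎

## 5. Empirical conditional probabilities

This section contains the only probability estimate on the sample that is needed.

**Proposition 5.1.** *Let $0\le r<n$, $m=n-r$ and $0<\varepsilon\le1$. Outside an event of probability at most*
$$4|A|^{r+1}\exp\Bigl(-\frac{m\,p^{2r}\varepsilon^2}{2|A|^2}\Bigr),$$
*all $w\in A^r$ and $x\in A^*$ satisfy*
$$N_{n-1}(w)\ge\frac{mp^r}{2}\qquad\text{and}\qquad\|\hat P(\cdot|w)-P(\cdot|xw)\|\le v_r+\varepsilon.\tag{5.1}$$

*Proof.* For a string $u$ of length $j\le r+1$, let $I(u)=\{0\le i<m:\ X_{i+1}^{i+j}=u\}$. Then $|I(u)|=m$ for the empty string, while $|I(w)|=N_{n-1}(w)$ and $|I(wa)|=N_n(wa)$ for $w\in A^r$.

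For $u\in A^j$, $0\le j\le r$, and $a\in A$, put
$$M(u,a)=|I(ua)|-\sum_{i\in I(u)}P(a|X_1^{i+j})
=\sum_{i=0}^{m-1}\mathbb I(X_{i+1}^{i+j}=u)\bigl[\mathbb I(X_{i+j+1}=a)-P(a|X_1^{i+j})\bigr].$$
The $i$th term is a function of $X_1^{i+j+1}$. Given $X_1^{i+j}$, it has mean zero and lies in an interval of length one. Let $t=mp^r\varepsilon/(2|A|)$. There are at most $2|A|^{r+1}$ pairs $(u,a)$, so Lemma A.1 shows that $|M(u,a)|\le t$ for all of them, outside an event of the stated probability. Assume that these inequalities hold.

By non-nullness, $|I(ua)|\ge p|I(u)|-t$. Iterating this along the prefixes of $w$, and using $p\le1/2$ and $t\le mp^r/4$, gives
$$|I(w)|\ge mp^r-t(1+p+p^2+\cdots)\ge mp^r/2.$$
Next, by the definition of $M(w,a)$,
$$\hat P(a|w)=\frac1{|I(w)|}\sum_{i\in I(w)}P(a|X_1^{i+r})+\frac{M(w,a)}{|I(w)|}.$$
Each string $X_1^{i+r}$ in this average ends with $w$, so the average is within $v_r$ of $P(\cdot|xw)$. The last term adds at most $|A|t/(2|I(w)|)\le\varepsilon$ to the distance. ∎

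## 6. Proofs of the estimation bounds

Theorem 4.2 is obtained by a choice of parameters in the following finite-sample bound.

**Theorem 6.1.** *For any $0\le r<n$, $\operatorname{pen}(n)\ge0$ and $\varepsilon>0$,*
$$\Pr\Biggl(\Gamma\Delta_n(r)>v_r+\varepsilon+\sqrt{\frac{(|A|-1)|A|^r\operatorname{pen}(n)}{(n-r)\,p^r}}\Biggr)
\le4|A|^{r+1}\exp\Bigl(-\frac{(n-r)\,p^{2r}\varepsilon^2}{2|A|^2}\Bigr).\tag{6.1}$$

Two more propositions are used. The first holds for every sample, and it is all that needs to be known about PML.

**Proposition 6.2.** *Let $w\in A^r$, and let $w'$ be its suffix of length $\hat k(r)$. Then*
$$2N_{n-1}(w)\,\|\hat P(\cdot|w)-\hat P(\cdot|w')\|^2\le(|A|-1)|A|^r\operatorname{pen}(n).$$

*Proof.* Let $k=\hat k(r)$. Compare the scores of $k$ and $r$, and then omit the first $r-k$ factors of $\mathrm{ML}_k$, each of which is at most one:
$$\begin{aligned}
(|A|-1)|A|^r\operatorname{pen}(n)&\ge\log\frac{\mathrm{ML}_r}{\mathrm{ML}_k}
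\ge\sum_{i=r+1}^n\log\frac{\hat P(X_i|X_{i-r}^{i-1})}{\hat P(X_i|X_{i-k}^{i-1})}\\
&=\sum_{w\in A^r:\,N_{n-1}(w)>0}N_{n-1}(w)\,D\bigl(\hat P(\cdot|w)\,\big\|\,\hat P(\cdot|w')\bigr).
\end{aligned}$$
Here $D$ is the Kullback–Leibler divergence. All terms of the last sum are non-negative. Keep one of them and apply Lemma A.2. ∎

The second proposition passes from transition probabilities to the $\bar d$-distance.

**Proposition 6.3.** *Let $Y$ be a stationary Markov chain of order $k\le r$, and let $Q(\cdot|x)$ be the row of its transition matrix indexed by the last $k$ symbols of $x$. If $\|Q(\cdot|x)-P(\cdot|x)\|\le\delta$ for all $x\in A^*$ of length at least $r$, then $\Gamma\,\bar d(X_1^n,Y_1^n)\le\delta$ for every $n$.*

*Proof.* Construct copies $\tilde X,\tilde Y$ of the two processes as follows. Draw $\tilde X_1^r$ and $\tilde Y_1^r$ independently from their respective distributions. For $i\ge r$, given both pasts, draw $(\tilde X_{i+1},\tilde Y_{i+1})$ from a maximal coupling of $P(\cdot|\tilde X_1^i)$ and $Q(\cdot|\tilde Y_1^i)$ (Lemma A.3).

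Let $L_i$ be the length of the longest common suffix of $\tilde X_1^i$ and $\tilde Y_1^i$. The conditional probability $q_i$ that $\tilde X_{i+1}\ne\tilde Y_{i+1}$ satisfies
$$q_i\le\|P(\cdot|\tilde X_1^i)-P(\cdot|\tilde Y_1^i)\|+\|P(\cdot|\tilde Y_1^i)-Q(\cdot|\tilde Y_1^i)\|\le v_{L_i}+\delta.$$
Put $\phi(\ell)=\prod_{j\ge\ell}(1-v_j)\in(0,1]$, so that $\phi(0)=\Gamma$ and $(1-v_\ell)\phi(\ell+1)=\phi(\ell)$. Since $L_{i+1}$ equals $L_i+1$ after an agreement and $0$ after a disagreement,
$$\mathbb E\bigl[\phi(L_{i+1})\,\big|\,\tilde X_1^i,\tilde Y_1^i\bigr]=(1-q_i)\phi(L_i+1)+q_i\Gamma\ \ge\ \phi(L_i)-\delta+\Gamma q_i.$$
Take expectations and sum over $r\le i<r+Jn$, where $J$ is a positive integer. The terms with $\phi$ telescope, leaving
$$\Gamma\sum_{i=r+1}^{r+Jn}\Pr(\tilde X_i\ne\tilde Y_i)\le Jn\delta+1.$$
By stationarity, each of the $J$ consecutive blocks of length $n$ is a coupling of $X_1^n$ and $Y_1^n$. The left side is therefore at least $\Gamma Jn\,\bar d(X_1^n,Y_1^n)$. Divide by $Jn$ and let $J\to\infty$. ∎

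*Proof of Theorem 6.1.* Since $\Gamma\Delta_n(r)\le1$, it may be assumed that $\varepsilon\le1$. Fix a sample satisfying (5.1). By Proposition 6.2 and the triangle inequality, for all $w\in A^r$ and $x\in A^*$,
$$\|\hat P(\cdot|w')-P(\cdot|xw)\|\le\sqrt{\frac{(|A|-1)|A|^r\operatorname{pen}(n)}{(n-r)\,p^r}}+v_r+\varepsilon.$$
Proposition 6.3 with $Y=\hat X[\hat k(r)]$ gives the same bound for $\Gamma\Delta_n(r)$. Proposition 5.1 bounds the probability of the remaining samples. ∎

*Proof of Theorem 4.2.* Put
$$G_n=\Bigl(\frac{6\max\{\sqrt n,\ (|A|-1)\operatorname{pen}(n)\}}{p\,n^{1-\lambda}}\Bigr)^{1/2}.$$
We first show that, for every $n\ge2$ with $r=r_n<n$,
$$\Pr\bigl(\Gamma\Delta_n(r)>v_r+(|A|+1)\,G_n^{1/\theta_1}\bigr)\le\exp\bigl(-n^{8\eta\log|A|}\bigr).\tag{6.2}$$

If $|A|G_n\ge1$, then $|A|G_n^{1/\theta_1}\ge1$ and the event is empty. Otherwise, $G_n\le G_n^{1/\theta_1}$ and $n^{1/2-\lambda}>6|A|^2$. In particular, $5\eta\le\lambda<1/2$, so $r\le n/2$. As $(|A|/p)^r\le n^\lambda$, the square root in (6.1) is at most $G_n$.

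Apply (6.1) with $\varepsilon=|A|G_n$. Writing $s=n^{\eta\log|A|}\ge1$, we have $|A|^r\le s$ and $p^r\ge s^4n^{-\lambda}$. Hence
$$\frac{(n-r)\,p^{2r}\varepsilon^2}{2|A|^2}\ \ge\ \frac n4\cdot s^8n^{-2\lambda}\cdot6n^{\lambda-1/2}\ \ge\ s^8n^{1/2-\lambda}\ \ge\ 6|A|^2s^8.$$
The probability is thus at most $4|A|s\exp(-6|A|^2s^8)\le\exp(-s^8)$, which proves (6.2).

Finally, $\operatorname{pen}(n)\le\mathcal O(\sqrt n)$ gives $G_n=\mathcal O(n^{-1/4+\lambda/2})$, so $G_n\le n^{-1/4+\lambda}$ for $n\ge n_0$. Then $G_n^{1/\theta_1}\le b_n$. Also $v_r\le v_{\lfloor(\eta/\theta_2)\log n\rfloor}\le b_n$ by (2.1). Therefore (6.2) implies (4.2). ∎

**Remark 6.4.** Inequality (6.2) also covers the version with explicit constants, [15, Theorem 8.1]. The error threshold there is
$$\beta_2\,p^{-2}\max\bigl\{\bar\gamma(\lfloor(\eta/\theta_2)\log n\rfloor),\ G_n^{1/\theta_1}\bigr\}+n^{-1/2+\mu_n}.$$
The probability bound is a sum of three positive terms, the second of which is at least $\exp\bigl(-(\eta\log|A|)^3n^{2\eta\log|A|}\bigr)$. This is at least the right side of (6.2) if $\eta\log|A|\le1$. Otherwise $G_n\ge1$ and the event in (6.2) is empty. Thus that statement holds with $\beta_2=(|A|+2)p^2/\Gamma$, for every $n\ge2$ with $r_n<n$.

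The value of $\beta_2$ in [15] is at least $4|A|^2/\Pi^2$, where $\Pi=\prod_{j\ge1}(1-2|A|\bar\gamma(j))$. When the factors of $\Pi$ are positive, (2.1) gives $\Gamma\ge|A|p\Pi$. The present constant is then at most $1/\Pi$, and hence smaller. It is valid whatever the signs of these factors.

**Remark 6.5.** The gain from selecting a small order is retained. If $\hat k(r)\le j\le r$, then $\hat k(r)=\hat k(j)$, so on this event the error is controlled by (6.1) with $j$ in place of $r$.

For example, let $X$ be a non-null Markov chain of order $j$, and let $\operatorname{pen}(n)=\frac12\log n$. Then $v_j=0$, and $\hat k(r_n)\le j$ eventually almost surely by the consistency of the BIC order estimator [8]. Taking $\varepsilon$ to be a large multiple of $\sqrt{(\log n)/n}$ and using the Borel–Cantelli lemma gives $\Delta_n(r_n)=\mathcal O\bigl(\sqrt{(\log n)/n}\bigr)$ almost surely.

## Appendix

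**Lemma A.1** (Hoeffding–Azuma; see [4, Lemma A.7]). *Let $\xi_1,\dots,\xi_m$ be martingale differences for a filtration $(\mathcal F_i)$, with each $\xi_i$ lying in an $\mathcal F_{i-1}$-measurable interval of length one. Then, for $t>0$,*
$$\Pr(|\xi_1+\dots+\xi_m|>t)\le2\exp(-2t^2/m).$$

**Lemma A.2** (Pinsker; see [7, Lemma 11.6.1]). *Any two distributions on $A$ satisfy*
$$D(Q_1\|Q_2):=\sum_{a\in A}Q_1(a)\log\frac{Q_1(a)}{Q_2(a)}\ge2\|Q_1-Q_2\|^2.$$

**Lemma A.3** (maximal coupling). *Any two distributions $Q_1,Q_2$ on $A$ have a coupling whose coordinates differ with probability $\|Q_1-Q_2\|$.*

*Proof.* Put mass $\min\{Q_1(a),Q_2(a)\}$ on each pair $(a,a)$. The two remainders have disjoint supports and mass $\|Q_1-Q_2\|$ each. Couple them arbitrarily. ∎

## References

[1] Alquier, P. and Doukhan, P. (2026). Empirical concentration for chains with infinite memory. arXiv:2610.32265.

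[2] Belloni, A. and Oliveira, R.I. (2017). Approximate group context tree. *Ann. Statist.* **45** 355–385.

[3] Bressaud, X., Fernández, R. and Galves, A. (1999). Speed of $\bar d$-convergence for Markov approximations of chains with complete connections. A coupling approach. *Stochastic Process. Appl.* **83** 127–138.

[4] Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge Univ. Press.

[5] Chazottes, J.-R., Gallo, S. and Takahashi, D.Y. (2020). Optimal Gaussian concentration bounds for stochastic chains of unbounded memory. arXiv:2001.06633.

[6] Coelho, Z. and Quas, A. (1998). Criteria for $\bar d$-continuity. *Trans. Amer. Math. Soc.* **350** 3257–3268.

[7] Cover, T.M. and Thomas, J.A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.

[8] Csiszár, I. and Shields, P.C. (2000). The consistency of the BIC Markov order estimator. *Ann. Statist.* **28** 1601–1619.

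[9] Csiszár, I. and Talata, Zs. (2010). On rate of convergence of statistical estimation of stationary ergodic processes. *IEEE Trans. Inform. Theory* **56** 3637–3641.

[10] Gallo, S., Lerasle, M. and Takahashi, D.Y. (2011). Markov approximation of chains of infinite order in the $\bar d$-metric. arXiv:1107.4353.

[11] Garivier, A. and Leonardi, F. (2011). Context tree selection: A unifying view. *Stochastic Process. Appl.* **121** 2488–2506.

[12] Marton, K. (1998). Measure concentration for a class of random processes. *Probab. Theory Related Fields* **110** 427–439.

[13] Oliveira, R.I. (2015). Stochastic processes with random contexts: A characterization and adaptive estimators for the transition probabilities. *IEEE Trans. Inform. Theory* **61** 6910–6925.

[14] Ornstein, D.S. and Weiss, B. (1990). How sampling reveals a process. *Ann. Probab.* **18** 905–930.

[15] Talata, Zs. (2013). Divergence rates of Markov order estimators and their application to statistical estimation of stationary ergodic processes. *Bernoulli* **19** 846–885. arXiv:1307.6338.
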